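\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage{paralist}

\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[The]{Definition}
\newtheorem{Result}[The]{\textbf{Main Result}}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SING}{\mathrm{Sing}\,(u)}
\newcommand{\CUT}{\mathrm{Cut}\,(u)}
\newcommand{\co}{\mathrm{co}\,}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\dist}{d_{\partial\Omega}}

\title[Singular characteristics for the Dirichlet problem]{A short proof of the propagation of singularities along generalized characteristics for the Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

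\begin{document}

\begin{abstract}
We give a short proof of a theorem stated by Cannarsa, Cheng, Mazzola and Wang on the Dirichlet problem for a Tonelli Hamiltonian at a supercritical energy level: each cut point of the solution is the origin of a generalized characteristic which is singular for as long as it stays in the domain. The curve is obtained by mollification. Its singularity follows from two Taylor expansions, which bound the energy gap at a point by the excess of action along the curve. Neither Lax--Oleinik operators nor the regularity of fundamental solutions is needed. We then recover the global propagation theorems and the topological results of the same authors, requiring only $C^1$ boundary and data in the case of general Tonelli systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be a Tonelli Hamiltonian of class $C^2$ with Lagrangian $L$, and let $\Omega$ be a bounded Lipschitz domain in $\R^n$. This paper concerns the singularities of the solution of
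\begin{equation}\label{eq:HJ}
\begin{cases}
H(x,Du)=0\quad\text{in }\Omega,\\
u|_{\partial\Omega}=g.
\end{cases}
\end{equation}
By an \emph{arc} we mean an absolutely continuous map $\xi:[a,b]\to\overline\Omega$ with $a<b$. Its \emph{duration} is $b-a$ and its \emph{action} is $\int_a^bL(\xi,\dot\xi)\,ds$. Let $\Phi(y,x)$ be the infimum of the actions of all arcs from $y$ to $x$, and let $-c_\Omega(L)$ be the infimum, over all closed arcs, of action divided by duration. As in \cite{CCMW}, we assume that $g$ is continuous and
\begin{equation}\label{eq:SH}\tag{SH}
c_\Omega(L)<0,\qquad g(x)-g(y)\leqslant\Phi(y,x)\quad\forall x,y\in\partial\Omega,
\end{equation}
and we study the viscosity solution
\begin{equation}\label{eq:u}
u(x)=\inf_{y\in\partial\Omega}\{g(y)+\Phi(y,x)\},\qquad x\in\overline\Omega.
\end{equation}

An arc $\xi$ is \emph{calibrated} if its action equals $u(\xi(b))-u(\xi(a))$. The \emph{cut locus} $\CUT$ consists of the points $x\in\Omega$ such that every calibrated arc containing $x$ ends at $x$. The \emph{singular set} $\SING$ consists of the points of $\Omega$ where $u$ is not differentiable. A \emph{generalized characteristic} is a Lipschitz curve $\x$ in $\Omega$ such that
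\begin{equation}\label{eq:GC}
\dot\x(s)\in\co H_p\big(\x(s),D^+u(\x(s))\big)\quad\text{for a.e. }s.
\end{equation}
Finally, $p^\#(x)$ denotes the point of the superdifferential $D^+u(x)$ at which $H(x,\cdot)$ is smallest. Our purpose is to give a short proof of the following dichotomy of Cannarsa, Cheng, Mazzola and Wang \cite{CCMW}.

\begin{Result}\label{main}
Assume \eqref{eq:SH} and let $x_0\in\CUT$. There are $T\in(0,+\infty]$ and a generalized characteristic $\x:[0,T)\to\Omega$ such that $\x(0)=x_0$, $\x(s)\in\SING$ for every $s\in(0,T)$, and
\begin{enumerate}[\rm (a)]
\item either $T=+\infty$,
\item or $T<+\infty$ and $\x(s)$ tends to a point of $\partial\Omega$ as $s\to T$.
\end{enumerate}
Moreover, $\dot\x^+(s)=H_p\big(\x(s),p^\#(\x(s))\big)$ for every $s\in[0,T)$.
\end{Result}

The last assertion is an addition to \cite{CCMW}. The statements there also count $s=0$ among the singular times, which of course requires $x_0\in\SING$.

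Three lines of earlier work are relevant here.

First, local propagation along \eqref{eq:GC} is due to Albano and Cannarsa \cite{AC}. It was simplified by means of smooth approximation in \cite{Yu,CY}. For Hamiltonians that are quadratic in $p$, singularities are known to persist for all time; see \cite{ACNS,CMS,ACCM,CCHWei1}.

Second, the proof in \cite{CCMW} follows the intrinsic method of \cite{CC}. It concatenates short curves made of the maximizers in the positive Lax--Oleinik operator, with time steps controlled by an exit time function. This needs the convexity and $C^{1,1}$ estimates of \cite{CC} for the fundamental solution. It also needs the assertion of \cite{CC} that a curve of maximizers solves \eqref{eq:GC}, to which Minguzzi has recently given a counterexample \cite[Appendix B]{Mi}. We use none of these ingredients. In particular, Main Result \ref{main} is unaffected by that example.

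Third, the equation $\dot\x=H_p(\x,p^\#(\x))$ was studied by Khanin and Sobolevski \cite{KS}. Cannarsa, Cheng, Hong and Wang \cite{CCHW} identified its solutions with \emph{maximal slope curves}. They proved that generalized characteristics never leave the cut locus (see also \cite{CCHWei2}), and that some maximal slope curve from a given cut point is singular on an open dense set of times. They left open whether, for a general Tonelli Hamiltonian, such curves stay singular at all times.

We show that they do. Consider the \emph{excess} of an arc and the \emph{energy gap} at a point,
\begin{equation}\label{eq:Edelta}
\begin{split}
E(\xi;a,b)&=\int_a^bL(\xi,\dot\xi)\,ds-u(\xi(b))+u(\xi(a)),\\
\delta(x)&=-H(x,p^\#(x)).
\end{split}
\end{equation}
Both are nonnegative, and $\SING=\{\delta>0\}$. Along a maximal slope curve $\x$, the excess is at most the integral of $\delta$. Suppose that $u$ is differentiable at $\x(a)$, and set $F(t)=\int_{a-t}^a\delta(\x(s))\,ds$. A first order and a second order expansion give, for small $t$,
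\[
tF'\leqslant F+Ct^2\qquad\text{and}\qquad tF'\leqslant\tfrac32F.
\]
The first inequality implies $F=O(t^2)$, and then the second forces $F=0$. Thus a maximal slope curve can reach a point of differentiability only along a calibrated arc, and no calibrated arc starts at a cut point.

Maximal slope curves, their construction by smoothing, and the formula for their right derivative come from \cite{CCHW}, which builds on \cite{Yu,CY}. We include proofs of what we need. The closest precedent for the persistence argument is \cite[Section 3]{Mi}, on the Lorentzian eikonal equation. There too, the strength of a singularity is compared with its forward averages by summing over a convex combination of reachable gradients. The Gauss lemma supplies an error term small enough for a Gronwall argument. What we add is Lemma \ref{lem:second}, which holds for every $C^2$ Tonelli Hamiltonian, and the observation that its crude constant $3/2$ suffices.

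The other main results of \cite{CCMW} follow quickly. Consider first
\begin{equation}\label{eq:mech}
L(x,v)=\tfrac12\langle A(x)v,v\rangle-\langle DS(x),v\rangle-V(x),
\end{equation}
where $A,V\in C^2$, $S\in C^3$, and each $A(x)$ is symmetric and positive definite.

\begin{Result}\label{main:mech}
Let $L$ be given by \eqref{eq:mech}, with $\max_{\overline\Omega}V<0$ and $g+S$ constant on $\partial\Omega$. Set $U=u+S$. Each $x_0\in\Omega$ is the origin of exactly one generalized characteristic $\x:[0,+\infty)\to\Omega$, and
\[
\dot\x^+(s)\in A^{-1}(\x(s))D^+U(\x(s))\qquad\forall s\geqslant0.
\]
If $x_0\in\CUT$, then $\x(s)\in\SING$ for every $s>0$.
\end{Result}

\begin{Result}\label{main:top}
Under the same assumptions, each of the inclusions
\[
\SING\subset\CUT\subset\overline{\SING}\cap\Omega\subset\Omega
\]
is a homotopy equivalence, so that these sets are path connected. Furthermore, $\SING$ and $\CUT$ are locally contractible, hence locally path connected.
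\end{Result}

For general Tonelli systems, alternative (b) is excluded in \cite{CCMW} by proving that $u$ is semiconcave up to the boundary and semiconvex near it. This is done for a $C^2$ boundary and a class of $C^{1,1}$ data. It is enough to know that characteristics point inward near $\partial\Omega$, which takes less work and less smoothness.

\begin{Result}\label{main:global}
Suppose that $\partial\Omega$ is of class $C^1$, that $g$ is the restriction of a $C^1$ function $G$ defined near $\partial\Omega$, and that $L\geqslant\alpha>0$. Suppose also that, for some $\nu\in[0,1)$,
\begin{equation}\label{eq:G1}
g(x)-g(y)\leqslant\nu\,\Phi(y,x)\qquad\forall x,y\in\partial\Omega.
\end{equation}
Then $T=+\infty$ in Main Result \ref{main}.
\end{Result}

Section \ref{se:prelim} lists the textbook facts that we use. Section \ref{se:value} derives the standard properties of $u$ from \eqref{eq:u}. Main Result \ref{main} is proved in Section \ref{se:prop}, and mechanical systems are treated in Section \ref{se:mech}. Section \ref{se:boundary} contains the proof of Main Result \ref{main:global}.

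\medskip
\noindent\textbf{Notations.} We write $\dist$ for the Euclidean distance from $\partial\Omega$, $\co$ for the convex hull, and $\dot\x^+$ for the right derivative. Subscripts on $L$ and $H$ indicate partial derivatives. The value of the constant $C$ may change from line to line.

\section{Dirichlet problem: preliminaries}\label{se:prelim}

A domain is a connected open set. We use the Lipschitz regularity of $\Omega$ only through its quasiconvexity: any $x,y\in\overline\Omega$ are joined in $\overline\Omega$ by a curve of length at most $C|x-y|$ (see \cite[Section 2.5]{BB}).

\subsection{Tonelli Lagrangians}
We assume that $L\in C^2(\R^n\times\R^n)$, that $L_{vv}$ is positive definite, and that $L(x,v)/|v|\to+\infty$ as $|v|\to\infty$, locally uniformly in $x$. The Hamiltonian $H(x,p)=\max_v\{\langle p,v\rangle-L(x,v)\}$ has the same three properties. The maximum is attained at $v=H_p(x,p)$, and there
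\[
L_v(x,v)=p,\qquad L_x(x,v)=-H_x(x,p),\qquad L_{vv}(x,v)=H_{pp}(x,p)^{-1}.
\]

\begin{Pro}[Tonelli theory; see {\cite[Chapter 3]{BGH}, \cite[Chapters 15, 16]{Cl}}]\label{pro:Tonelli}
\hfill
\begin{enumerate}[\rm (a)]
\item A sequence of arcs $[a,b]\to\overline\Omega$ with bounded actions has a subsequence converging uniformly to an arc. The action is lower semicontinuous under uniform convergence.
\item If $\gamma:[a,b]\to\Omega$ minimizes the action among the arcs $[a,b]\to\Omega$ with the same endpoints, then $\gamma\in C^2$ and, with $p=L_v(\gamma,\dot\gamma)$,
\begin{equation}\label{eq:Ham}
\dot\gamma=H_p(\gamma,p),\qquad\dot p=-H_x(\gamma,p).
\end{equation}
\end{enumerate}
\end{Pro}

Let $(\gamma,p)$ solve \eqref{eq:Ham} on $[a,b]$, let $\theta$ be a real affine function, and put $\gamma_h=\gamma+\theta h$ for $|h|\leqslant1$. Since $\dot p=L_x(\gamma,\dot\gamma)$, Taylor's formula gives
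\begin{equation}\label{eq:variation}
\int_a^b\big[L(\gamma_h,\dot\gamma_h)-L(\gamma,\dot\gamma)\big]ds=\langle\theta(b)p(b)-\theta(a)p(a),h\rangle+O(|h|^2).
\end{equation}
The implied constant depends only on $L$ and on bounds for $b-a$, $\gamma$, $\dot\gamma$, $\theta$, $\dot\theta$.

\subsection{Semiconcave functions}
A function $w:\Omega\to\R$ is \emph{locally semiconcave} if each point of $\Omega$ is the center of a ball on which $w-C|\cdot|^2$ is concave for some $C$. The superdifferential $D^+w(x)$ is the set of all $p$ such that $w(x+h)\leqslant w(x)+\langle p,h\rangle+o(|h|)$. The set $D^*w(x)$ of \emph{reachable gradients} consists of the limits of $Dw(x_k)$ along sequences of differentiability points $x_k\to x$.

\begin{Pro}[{\cite[Section 3.3]{CS}}]\label{pro:sc}
Let $w:\Omega\to\R$ be Lipschitz and locally semiconcave.
\begin{enumerate}[\rm (a)]
\item $D^+w(x)=\co D^*w(x)$. This set is nonempty and compact, and it is a singleton exactly when $w$ is differentiable at $x$.
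\item The set-valued map $D^+w$ is bounded and upper semicontinuous.
\item For each compact $K\subset\Omega$ there is $C$ such that, for $x\in K$, $p\in D^+w(x)$ and $y\in\Omega$,
\begin{equation}\label{eq:sc}
w(y)\leqslant w(x)+\langle p,y-x\rangle+C|y-x|^2.
\end{equation}
\end{enumerate}
\end{Pro}

Inequality \eqref{eq:sc} is usually stated for $y$ near $x$. For the other $y$ it follows from the Lipschitz bound.

\section{Consequences of the representation formula}\label{se:value}

From now on \eqref{eq:SH} is in force. The facts in this section are well known (compare \cite[Section 3]{CCMW} and \cite{CS}), and are proved here for completeness.

\subsection{Calibrated arcs}
Put $m=-c_\Omega(L)>0$. Running at unit speed along the curves given by quasiconvexity, we find $\ell>0$ such that $\Phi(x,y)\leqslant\ell|x-y|$. Any arc of duration $t$ from $x$ to $y$ can be closed up by such a curve, so its action is at least $mt-\ell|x-y|$. Hence $|\Phi(x,y)|\leqslant\ell|x-y|$, and $u$ is finite.

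Concatenation of arcs gives $u(y)-u(x)\leqslant\Phi(x,y)$. Therefore $u$ is $\ell$-Lipschitz, and every arc satisfies
\begin{equation}\label{eq:dom}
E(\xi;a,b)\geqslant0,\qquad E(\xi;a,b)\geqslant m(b-a)-2\ell\operatorname{diam}\Omega.
\end{equation}
Moreover, $u=g$ on $\partial\Omega$, by \eqref{eq:SH} and $\Phi(x,x)=0$.

Since $E$ is additive over intervals, subarcs of calibrated arcs are calibrated. Since $m>0$, no closed arc is calibrated. Consequently, \emph{a point of $\Omega$ is a cut point if and only if no calibrated arc starts there}.

\begin{Lem}\label{lem:cal}
For each $x\in\Omega$ there is a calibrated arc $\gamma:[0,\tau]\to\overline\Omega$ with $\gamma(0)\in\partial\Omega$, $\gamma((0,\tau])\subset\Omega$ and $\gamma(\tau)=x$. Together with $p=L_v(\gamma,\dot\gamma)$ it solves \eqref{eq:Ham} on $[0,\tau]$. Moreover, $H(\gamma,p)\equiv0$ and $|\dot\gamma|,|\dot p|\leqslant N$, with $N$ independent of $x$.
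\end{Lem}

\begin{proof}
By \eqref{eq:u} there are arcs $\xi_k:[0,t_k]\to\overline\Omega$ from $\partial\Omega$ to $x$ whose excess tends to $0$. By \eqref{eq:dom} we may assume that $t_k\to\tau<+\infty$. Prolong $\xi_k$ to $[0,\tau+1]$ by the constant $x$. Then
\[
E(\xi_k;0,\tau)\leqslant E(\xi_k;0,t_k)+|L(x,0)|\,|\tau-t_k|\to0.
\]
Proposition \ref{pro:Tonelli} (a) yields a limit $\gamma$ with $\gamma(0)\in\partial\Omega$, $\gamma(\tau)=x$ and $E(\gamma;0,\tau)=0$. Discard the part of $\gamma$ before its last visit to $\partial\Omega$, and shift time so that this visit occurs at $0$.

Calibrated arcs minimize the action, so \eqref{eq:Ham} holds on $(0,\tau]$. A subarc traversed at $\lambda$ times its speed has action $\lambda^{-1}\int_a^bL(\gamma,\lambda\dot\gamma)\,ds$, and by \eqref{eq:dom} this is least for $\lambda=1$. Differentiating in $\lambda$, we get $\int_a^bH(\gamma,p)\,ds=0$ whenever $0<a<b\leqslant\tau$. Thus $(\gamma,p)$ lies in the compact set $\{H=0\}\cap(\overline\Omega\times\R^n)$. By \eqref{eq:Ham}, this bounds $\dot\gamma$ and $\dot p$, and the solution extends to $[0,\tau]$.
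\end{proof}

\subsection{Local semiconcavity and the energy gap}

\begin{Lem}\label{lem:u}
The function $u$ is locally semiconcave in $\Omega$. If it is differentiable at $x$, then $Du(x)=p(\tau)$ in Lemma \ref{lem:cal}. In particular, $H(x,Du(x))=0$.
\end{Lem}

\begin{proof}
Let $0<r\leqslant1$ and $\dist(x)\geqslant3r$. Then $a=\tau-r/N$ is positive, and $|\gamma-x|\leqslant r$ on $[a,\tau]$. Take $\theta$ affine with $\theta(a)=0$ and $\theta(\tau)=1$. For $|h|\leqslant r$, the arc $\gamma_h$ joins $\gamma(a)$ to $x+h$ inside $\Omega$. Since $E(\gamma_h;a,\tau)\geqslant0=E(\gamma;a,\tau)$, formula \eqref{eq:variation} gives
\[
u(x+h)\leqslant u(x)+\langle p(\tau),h\rangle+C_r|h|^2,
\]
with $C_r$ independent of $x$. Both assertions follow.
\end{proof}

By continuity, $H(x,\cdot)$ vanishes on $D^*u(x)$. Being strictly convex, it has a unique minimum point $p^\#(x)$ on $D^+u(x)=\co D^*u(x)$, and the minimum is negative unless this set is a singleton. In view of Proposition \ref{pro:sc}, the energy gap $\delta$ in \eqref{eq:Edelta} is bounded, nonnegative and upper semicontinuous, and
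\[
\SING=\{x\in\Omega:\delta(x)>0\}.
\]

\section{Singular generalized characteristics}

\subsection{Propagation of singularities}\label{se:prop}

\begin{defn}[Maximal slope curve, cf.\ \cite{CCHW}]
A Lipschitz curve $\x$ in $\Omega$ is a \emph{maximal slope curve} if, for all $a<b$ in its interval of definition,
\begin{equation}\label{eq:ms}
E(\x;a,b)\leqslant\int_a^b\delta(\x(s))\,ds.
\end{equation}
\end{defn}

\begin{Lem}[Existence]\label{lem:exist}
For each $x_0\in\Omega$ there is a maximal slope curve $\x:[0,T)\to\Omega$ with $\x(0)=x_0$, such that either $T=+\infty$ or $\x(s)$ tends to a point of $\partial\Omega$ as $s\to T$.
\end{Lem}

\begin{proof}
Extend $u$ to a Lipschitz function on $\R^n$, and let $u_k$ be its mollification at scale $1/k$. Solve
\[
\dot\xi_k=H_p(\xi_k,Du_k(\xi_k)),\qquad\xi_k(0)=x_0,
\]
and keep $\xi_k$ constant from the first time, if any, at which it meets $\partial\Omega$. These curves are equi-Lipschitz, so a subsequence converges locally uniformly to a Lipschitz curve $\x:[0,+\infty)\to\overline\Omega$. Let $T\in(0,+\infty]$ be the first time at which $\x$ meets $\partial\Omega$.

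Fix $0\leqslant a<b<T$. For large $k$ the equation holds on $[0,b]$, so that
\[
\int_a^bL(\xi_k,\dot\xi_k)\,ds-u_k(\xi_k(b))+u_k(\xi_k(a))=\int_a^b-H(\xi_k,Du_k(\xi_k))\,ds.
\]
The lower limit of the left side is at least $E(\x;a,b)$. The vector $Du_k(\xi_k(s))$ is an average of gradients of $u$ at points close to $\x(s)$. By Proposition \ref{pro:sc}, its cluster points lie in $D^+u(\x(s))$. Hence the integrands on the right, which are uniformly bounded, have upper limit at most $\delta(\x(s))$. Fatou's lemma gives \eqref{eq:ms}.
\end{proof}

The next two lemmas bound the energy gap at the beginning of a short arc by the excess of that arc.

\begin{Lem}[First order estimate]\label{lem:first}
Let $\xi:[a,b]\to\Omega$ be Lipschitz. There are $c,C>0$ such that, for $a\leqslant s<s+t\leqslant b$ and $y=\xi(s)$,
\[
t\,\delta(y)+c\int_s^{s+t}\big|\dot\xi-H_p(y,p^\#(y))\big|^2d\sigma\leqslant E(\xi;s,s+t)+Ct^2.
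\]
\end{Lem}

\begin{proof}
Put $p=p^\#(y)$. On $[s,s+t]$ we have $L(\xi,\dot\xi)\geqslant L(y,\dot\xi)-Ct$. Together with \eqref{eq:sc}, this gives
\[
E(\xi;s,s+t)\geqslant\int_s^{s+t}\big[L(y,\dot\xi)-\langle p,\dot\xi\rangle\big]d\sigma-Ct^2.
\]
The function $v\mapsto L(y,v)-\langle p,v\rangle$ attains its minimum $-H(y,p)=\delta(y)$ at $H_p(y,p)$. Its Hessian is bounded below by a positive constant for $y\in\overline\Omega$ and $v$ in a bounded set. The estimate follows.
\end{proof}

\begin{Cor}\label{cor:gc}
A maximal slope curve $\x:[0,T)\to\Omega$ satisfies $\dot\x^+(s)=H_p(\x(s),p^\#(\x(s)))$ for every $s\in[0,T)$. In particular, it is a generalized characteristic.
\end{Cor}

\begin{proof}
Let $y=\x(s)$. By Lemma \ref{lem:first} and \eqref{eq:ms},
\[
\frac ct\int_s^{s+t}\big|\dot\x-H_p(y,p^\#(y))\big|^2d\sigma\leqslant\frac1t\int_s^{s+t}\big[\delta(\x(\sigma))-\delta(y)\big]d\sigma+Ct.
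\]
As $\delta$ is upper semicontinuous, the left side tends to $0$ with $t$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{Lem}[Second order estimate]\label{lem:second}
Let $\xi:[a,b]\to\Omega$ be a generalized characteristic with $\xi(b)\notin\SING$. Then, for all sufficiently small $t>0$,
\[
t\,\delta(\xi(b-t))\leqslant\tfrac32\,E(\xi;b-t,b).
\]
\end{Lem}

\begin{proof}
Put $z=\xi(b)$, $p_0=Du(z)$, $v_0=H_p(z,p_0)$ and $M=H_{pp}(z,p_0)$, so that $L_{vv}(z,v_0)=M^{-1}$. We write $o(1)$ for quantities that tend to $0$ with $t$, uniformly in all other variables. By upper semicontinuity, $D^+u(\xi(s))$ lies within $o(1)$ of $p_0$ for $s\in[b-t,b]$. By \eqref{eq:GC}, $\dot\xi=v_0+o(1)$ a.e.\ on this interval.

Let $y=\xi(b-t)$. Write $p^\#(y)=\sum_i\lambda_ip_i$ as a finite convex combination of points $p_i\in D^*u(y)$, and set
\[
q_i=p_i-p^\#(y),\qquad Q=\sum_i\lambda_i\langle Mq_i,q_i\rangle.
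\]
Then $q_i=o(1)$, $\sum_i\lambda_iq_i=0$, and $\sum_i\lambda_i|q_i|^2\leqslant\|M^{-1}\|\,Q$. Taylor's formula gives
\[
0=H(y,p_i)=-\delta(y)+\langle H_p(y,p^\#(y)),q_i\rangle+\tfrac12\langle Mq_i,q_i\rangle+o(1)|q_i|^2.
\]
On averaging with the weights $\lambda_i$, the linear terms cancel:
\begin{equation}\label{eq:A}
\delta(y)=\big(\tfrac12+o(1)\big)Q.
\end{equation}

Now compare $\xi$ with the arcs
\[
\xi_i(s)=\xi(s)-(b-s)Mq_i,\qquad s\in[b-t,b].
\]
They end at $z$, they lie in $\Omega$ if $t$ is small, and $\dot\xi_i=\dot\xi+Mq_i$. Expand $L$ at $(\xi,\dot\xi)$. The terms containing $L_{xx}$ or $L_{xv}$ carry a factor $b-s\leqslant t$, and $L_{vv}=M^{-1}+o(1)$ at the intermediate points. Hence
\[
L(\xi_i,\dot\xi_i)=L(\xi,\dot\xi)+\big\langle L_v(\xi,\dot\xi)-(b-s)L_x(\xi,\dot\xi),Mq_i\big\rangle+\tfrac12\langle Mq_i,q_i\rangle+o(1)|q_i|^2.
\]
Again the linear terms cancel on averaging, so that
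\begin{equation}\label{eq:B}
\sum_i\lambda_i\int_{b-t}^bL(\xi_i,\dot\xi_i)\,ds=\int_{b-t}^bL(\xi,\dot\xi)\,ds+\big(\tfrac12+o(1)\big)tQ.
\end{equation}

At the initial point $\xi_i(b-t)=y-tMq_i$ we use \eqref{eq:sc} with the supergradient $p_i$:
\[
u(\xi_i(b-t))\leqslant u(y)-t\langle p_i,Mq_i\rangle+Ct^2|q_i|^2.
\]
Since $\sum_i\lambda_i\langle p_i,Mq_i\rangle=Q$, it follows that
\begin{equation}\label{eq:C}
\sum_i\lambda_iu(\xi_i(b-t))\leqslant u(y)-\big(1+o(1)\big)tQ.
\end{equation}

Add \eqref{eq:B} and \eqref{eq:C}, subtract $u(z)$, and recall that every excess is nonnegative:
\[
0\leqslant\sum_i\lambda_iE(\xi_i;b-t,b)\leqslant E(\xi;b-t,b)-\big(\tfrac12+o(1)\big)tQ.
\]
By \eqref{eq:A}, we obtain $t\,\delta(y)\leqslant(1+o(1))E(\xi;b-t,b)$.
\end{proof}

\begin{The}\label{thm:key}
If $\x:[0,b]\to\Omega$ is a maximal slope curve, $b>0$, and $\x(b)\notin\SING$, then $\x$ is calibrated.
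\end{The}

\begin{proof}
Let $f=\delta\circ\x$, and let $a$ be the least number in $[0,b]$ such that $\int_a^bf\,ds=0$. By \eqref{eq:ms} it suffices to show that $a=0$.

We first note that $f(a)=0$. If $a=b$, this is the hypothesis. If $a<b$, then $E(\x;a,a+t)=0$ for small $t$, and Lemma \ref{lem:first} gives $f(a)\leqslant Ct\to0$.

Suppose that $a>0$, and set $F(t)=\int_{a-t}^af\,ds$. This function is Lipschitz, with $F'(t)=f(a-t)$ a.e. Since $f\geqslant0$ is upper semicontinuous and $f(a)=0$, we have $F(t)/t\to0$ as $t\to0$. Also, $E(\x;a-t,a)\leqslant F(t)$ by \eqref{eq:ms}. By Corollary \ref{cor:gc}, both Lemma \ref{lem:first} and Lemma \ref{lem:second} apply to $\x|_{[0,a]}$. They give, for a.e.\ $t$ in some interval $(0,t_0)$,
\[
tF'(t)\leqslant F(t)+Ct^2,\qquad tF'(t)\leqslant\tfrac32F(t).
\]
The first inequality says that $(F/t)'\leqslant C$, whence $F(t)\leqslant Ct^2$. Thus the nonnegative function $t^{-3/2}F(t)$ tends to $0$ as $t\to0$. By the second inequality it is nonincreasing. So $F=0$ on $(0,t_0)$, which contradicts the minimality of $a$.
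\end{proof}

\begin{proof}[Proof of Main Result \ref{main}]
Take the curve of Lemma \ref{lem:exist}. By Corollary \ref{cor:gc}, it is a generalized characteristic with the stated right derivative. If $\x(s)\notin\SING$ for some $s\in(0,T)$, then Theorem \ref{thm:key} shows that $\x|_{[0,s]}$ is a calibrated arc starting at $x_0$. This is impossible for a cut point.
\end{proof}

\begin{Rem}
Every Lipschitz solution of $\dot\x=H_p(\x,p^\#(\x))$ is a maximal slope curve. Indeed, \eqref{eq:sc} applied to backward difference quotients gives, almost everywhere,
\[
\frac d{ds}u(\x)\geqslant\langle p^\#(\x),\dot\x\rangle=L(\x,\dot\x)-\delta(\x).
\]
Moreover, the proof of Theorem \ref{thm:key} takes place near the single point $\x(a)$. It uses only local semiconcavity, the equation at points of differentiability, and $E\geqslant0$. It can therefore be carried out in a chart for a weak KAM solution on a manifold. This answers the question of \cite{CCHW} recalled in the Introduction.
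\end{Rem}

\subsection{Mechanical systems}\label{se:mech}

\subsubsection{Global propagation}

\begin{proof}[Proof of Main Result \ref{main:mech}]
Let $\beta=-\max_{\overline\Omega}V>0$, and let $\kappa$ be the value of $g+S$ on $\partial\Omega$. An arc of duration $t$ from $y$ to $x$ has action at least $S(y)-S(x)+\beta t$. This implies \eqref{eq:SH}. Applied to the arc of Lemma \ref{lem:cal}, it also shows that $U>\kappa$ in $\Omega$, whereas $U=\kappa$ on $\partial\Omega$. Hence $\{U\geqslant U(x_0)\}$ is a compact subset of $\Omega$ for each $x_0\in\Omega$.

Since $H_p(x,p)=A^{-1}(x)(p+DS(x))$, the inclusion \eqref{eq:GC} reads
\[
A(\x)\dot\x\in D^+U(\x)\quad\text{a.e.}
\]
Taking backward difference quotients, we get $\frac d{ds}U(\x)\geqslant\langle A(\x)\dot\x,\dot\x\rangle\geqslant0$ a.e. So a generalized characteristic from $x_0$ stays in $\{U\geqslant U(x_0)\}$. In particular, $T=+\infty$ in Lemma \ref{lem:exist}. In view of Corollary \ref{cor:gc} and Theorem \ref{thm:key}, only uniqueness remains to be proved.

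We use the standard argument for gradient flows. Let $\x,\y$ be generalized characteristics contained in a compact set $K\subset\Omega$, and let $z=\x-\y$. By \eqref{eq:sc} for $U$, we have $\langle A(\x)\dot\x-A(\y)\dot\y,z\rangle\leqslant C|z|^2$. As $A$ is Lipschitz on $K$ and the velocities are bounded,
\[
\frac d{ds}\langle A(\x)z,z\rangle=2\langle A(\x)\dot\x-A(\y)\dot\y,z\rangle+O(|z|^2)\leqslant C\langle A(\x)z,z\rangle.
\]
Gronwall's lemma yields
\begin{equation}\label{eq:stab}
|\x(s)-\y(s)|\leqslant C_Ke^{C_Ks}|\x(0)-\y(0)|,
\end{equation}
which completes the proof.
\end{proof}

\subsubsection{Topology of the cut locus}
The following deduction is that of Cannarsa, Cheng and Fathi \cite{CCF}. It is shortened here by the uniform bound on the duration of calibrated arcs.

\begin{proof}[Proof of Main Result \ref{main:top}]
Let $X(\cdot,x)$ be the generalized characteristic starting at $x$, which is a maximal slope curve. The curves issuing from a compact subset of $\Omega$ stay in a compact superlevel set of $U$. So $X$ is continuous on $[0,+\infty)\times\Omega$, by \eqref{eq:stab}. Fix $t_*>2\ell\operatorname{diam}\Omega/m$. Theorem \ref{thm:key} and \eqref{eq:dom} show that
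\[
X(t,\CUT)\subset\SING\quad\forall t>0,\qquad X(t_*,\Omega)\subset\SING.
\]
Letting $t\to0$, we get $\CUT\subset\overline{\SING}$. If a calibrated arc starts at $x\in\Omega$, then it is initially $C^2$, and Lemma \ref{lem:first} gives $\delta(x)=0$. Hence $\SING\subset\CUT$.

It follows that $X(t,\cdot)$ maps each of the four sets into itself for all $t\geqslant0$; for $\overline{\SING}\cap\Omega$ this uses continuity. Thus $X(t_*,\cdot)$ is a homotopy inverse of each inclusion.

Now let $Z$ be $\SING$ or $\CUT$, let $x\in Z$, and let $O\subset\Omega$ be an open neighborhood of $x$. Choose $t>0$ and a ball $B$ centered at $x$ such that $X([0,t]\times B)\subset O$. The function $y\mapsto E(X(\cdot,y);0,t)$ is lower semicontinuous, and it is positive at the cut point $x$. After shrinking $B$ it is positive on $B$, and so $X(t,B)\subset\SING$ by Theorem \ref{thm:key}. Move each $y\in B\cap Z$ first along $X(s,y)$, $0\leqslant s\leqslant t$, and then along $X(t,(1-\lambda)y+\lambda x)$, $0\leqslant\lambda\leqslant1$. This contracts $B\cap Z$ to a point within $O\cap Z$.
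\end{proof}

\section{Global propagation for general Tonelli systems}\label{se:boundary}

In this section we make the assumptions of Main Result \ref{main:global}. They imply \eqref{eq:SH}, because $c_\Omega(L)\leqslant-\alpha$ and $\Phi\geqslant0$. Choose $\rho\in C^1(\R^n)$ with $\Omega=\{\rho>0\}$ and $D\rho\neq0$ on $\partial\Omega$. Let $\n=D\rho/|D\rho|$ be the inner normal.

\begin{Lem}\label{lem:boundary}
Let $z\in\partial\Omega$. As $x\to z$ through points of differentiability of $u$ in $\Omega$, $Du(x)$ converges to a vector $P$ with $\langle H_p(z,P),\n(z)\rangle>0$.
\end{Lem}

\begin{proof}
Let $x$ be a point of differentiability. Take $\gamma$, $p$, $\tau$ from Lemma \ref{lem:cal}, and put $y=\gamma(0)$.

\smallskip
\noindent\textbf{Step 1}: \emph{$\gamma$ leaves the boundary transversally.} We use \eqref{eq:G1} as in \cite[Section 5]{CCMW}. Fix $t\in(0,\tau]$, let $d=\dist(\gamma(t))$, and let $y'\in\partial\Omega$ be a nearest point to $\gamma(t)$. Since $\gamma$ is calibrated,
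\[
\alpha t\leqslant\Phi(y,\gamma(t))=u(\gamma(t))-g(y)\leqslant\ell d+\nu\Phi(y,y')\leqslant2\ell d+\nu\Phi(y,\gamma(t)).
\]
Therefore $\dist(\gamma(t))\geqslant\eta t$, where $\eta=(1-\nu)\alpha/(2\ell)$. Taking $t=\tau$, and then letting $t\to0$, we obtain
\begin{equation}\label{eq:transversal}
\tau\leqslant\dist(x)/\eta,\qquad\langle\dot\gamma(0),\n(y)\rangle\geqslant\eta.
\end{equation}

\smallskip
\noindent\textbf{Step 2}: \emph{$p(0)-DG(y)$ is parallel to $\n(y)$.} For small $h$ with $y+h\in\partial\Omega$, let $\gamma_h(t)=\gamma(t)+(1-t/\tau)h$. By \eqref{eq:transversal}, $\rho\circ\gamma_h$ increases on an interval $[0,\varepsilon]$ independent of $h$. By compactness it is positive on $[\varepsilon,\tau]$. So $\gamma_h$ is an arc in $\overline\Omega$, and \eqref{eq:variation} gives
\[
0\leqslant E(\gamma_h;0,\tau)-E(\gamma;0,\tau)=\langle DG(y)-p(0),h\rangle+o(|h|).
\]
Hence $DG(y)-p(0)$ is orthogonal to the tangent space of $\partial\Omega$ at $y$.

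\smallskip
\noindent\textbf{Step 3}: \emph{Passage to the limit.} By Lemmas \ref{lem:cal} and \ref{lem:u}, both $|x-y|$ and $|Du(x)-p(0)|$ are at most $N\tau$, which tends to $0$ as $x\to z$. So every cluster point $P$ of $Du(x)$ satisfies
\[
P\in DG(z)+\R\,\n(z),\qquad H(z,P)=0,\qquad\langle H_p(z,P),\n(z)\rangle\geqslant\eta.
\]
The convex function $\mu\mapsto H(z,DG(z)+\mu\n(z))$ has at most one zero at which its derivative is positive. Thus $P$ is unique. Since $Du$ is bounded, it converges to $P$.
\end{proof}

\begin{proof}[Proof of Main Result \ref{main:global}]
Suppose that $T<+\infty$, so that $\x(s)\to z\in\partial\Omega$ as $s\to T$. By Lemma \ref{lem:boundary}, the set $D^+u(x)=\co D^*u(x)$ shrinks to $\{P\}$ as $x\to z$. Hence $\langle D\rho(x),v\rangle>0$ for all $x\in\Omega$ near $z$ and all $v\in\co H_p(x,D^+u(x))$. So $\rho(\x(s))$ is positive and increasing for $s$ near $T$. This is incompatible with $\rho(\x(s))\to\rho(z)=0$.
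\end{proof}

\end{document}
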